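\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\overline{\sigma}}

\title{On the validity and failure of the Weinstock inequality\\ for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the ball maximizes the first nontrivial Steklov eigenvalue of the $p$-Laplacian among domains of given surface area. We show that for every $p>N$ it does not, even among smooth, strictly convex, centrally symmetric domains of $\R^N$. In the plane, we prove that the disk is the unique maximizer among centrally symmetric simply connected domains for every $1<p<2$, and among all simply connected domains for $p_0<p<2$ with some $p_0<2$. Thus Weinstock's theorem is the borderline case of a family of sharp inequalities. We also show that the disk has an odd first nontrivial eigenfunction for every $p>1$.
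\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Omega\subset\R^N$, $N\geq 2$, be a bounded domain with Lipschitz boundary, and let $p>1$. We consider the Steklov eigenvalue problem
\begin{equation}\label{S}
\left\{
\begin{aligned}
\Delta_p u&=0 &&\text{in } \Omega,\\
|\nabla u|^{p-2}\partial_\nu u&=\sigma|u|^{p-2}u &&\text{on } \partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $\nu$ is the outer unit normal. Constants solve \eqref{S} with $\sigma=0$, and the least positive eigenvalue is
\begin{equation}\label{eq:sigma}
\sigma(\Omega;p)=\inf_{u}\frac{\int_\Omega|\nabla u|^p\,dx}{\min\limits_{c\in\R}\int_{\partial\Omega}|u-c|^p\,dS},
\end{equation}
where $u$ runs over the functions in $W^{1,p}(\Omega)$ with nonconstant trace. Equivalently, $1/\sigma(\Omega;p)$ is the best constant in the Poincar\'e trace inequality. The quantity
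$$
\bs(\Omega;p):=\sigma(\Omega;p)\,|\partial\Omega|^{\frac{p-1}{N-1}}
$$
is invariant under scaling. Denoting by $B$ the open unit ball, we ask whether
\begin{equation}\label{W}
\bs(\Omega;p)\leq\bs(B;p).
\end{equation}

For $p=2$ this is the Weinstock inequality. It was proved in \cite{weinstock} for simply connected planar domains, and by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} for convex domains in any dimension. The counterparts of \eqref{W} at both ends of the range of $p$ are also true. For $p=1$, balls minimize the trace constant in $BV$, see \cite{CFNT}. For convex $\Omega$ one has $\sigma^{1/p}(\Omega;p)\to 2/\operatorname{diam}\Omega$ as $p\to+\infty$, see \cite{GMPR}, and the ball has the largest surface area among convex bodies of given diameter.

Much less is known for the remaining exponents. Provenzano \cite{provenzano} showed that $\bs(\Omega;p)$ is bounded from above independently of $\Omega$ if $p\leq N$, and is unbounded if $p>N$. His estimates give a uniform bound for convex domains also when $p>N$, so the examples with large eigenvalues are not convex. Explicit upper bounds were obtained in \cite{verma,roth} and, for convex domains and $p\leq N$, in the recent work of Wang and Wang \cite{wangwang}. Inequalities of Weinstock type for the orthotropic $p$-Laplacian can be found in \cite{brascofranzina,ascionepaoli}. The difficulty with \eqref{W} is that for $p\neq2$ the coordinate functions are not eigenfunctions on the ball, and no formula for $\sigma(B;p)$ is available. To the best of our knowledge, the validity of \eqref{W} for convex domains has not been decided for any $p\in(1,+\infty)\setminus\{2\}$ in any dimension.

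Our first result shows that convexity does not rescue \eqref{W} when $p>N$, although the inequality is restored in the limit $p\to+\infty$.

\begin{theorem}\label{thm:fail}
Let $N\geq2$ and $p>N$. There exist smooth, strictly convex, centrally symmetric domains $\Omega$, arbitrarily close to $B$ in the $C^1$ sense, such that $\bs(\Omega;p)>\bs(B;p)$.
\end{theorem}

\textit{In the rest of this section we assume $N=2$.} In this case the situation for $p<2$ is the opposite one. Let
$$
d(\Omega):=1-\frac{\sqrt{4\pi|\Omega|}}{|\partial\Omega|}
$$
be the isoperimetric deficit of $\Omega$. It is nonnegative and vanishes only for disks.

\begin{theorem}\label{thm:sym}
For every $p\in(1,2)$ there exists $c_p>0$ such that
\begin{equation}\label{eq:stab}
\bs(\Omega;p)\leq\bigl(1-c_p\,d(\Omega)\bigr)\,\bs(B;p)
\end{equation}
for every centrally symmetric, simply connected, bounded Lipschitz domain $\Omega\subset\R^2$. In particular, \eqref{W} holds for such domains, with equality only for disks.
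\end{theorem}

Together with Weinstock's theorem, these two results give a complete answer in the centrally symmetric class.

\begin{corollary}\label{cor:iff}
Let $p>1$. The disk maximizes $\sigma(\Omega;p)$ among centrally symmetric convex planar domains of given perimeter if and only if $p\leq2$. The same is true with ``simply connected Lipschitz'' in place of ``convex''.
\end{corollary}

The symmetry assumption can be removed on an interval of exponents which does not depend on the domain.

\begin{theorem}\label{thm:gen}
There exists $p_0\in(1,2)$ such that for every $p\in(p_0,2)$ the inequality \eqref{eq:stab} holds, with some $c_p>0$, for all simply connected bounded Lipschitz domains $\Omega\subset\R^2$.
\end{theorem}

Hence, in the full class considered by Weinstock, \eqref{W} is true on a left neighborhood of $p=2$ and false for every $p>2$. Let us note that \eqref{eq:stab} has no analogue for $p=2$, where the Weinstock inequality is unstable among simply connected domains \cite{bucurnahon}.

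The proof of Theorem \ref{thm:sym} relies on the following fact.

\begin{proposition}\label{prop:odd}
For every $p>1$, the eigenvalue $\sigma(B;p)$ of the disk has an eigenfunction $\varphi$ such that $\varphi(-x)=-\varphi(x)$.
\end{proposition}

The corresponding symmetry for the second Dirichlet eigenfunctions in a ball was conjectured in \cite{ADS} and established for $p$ close to $2$ in \cite{FPS}.

None of our arguments requires the value of $\sigma(B;p)$. For Theorem \ref{thm:fail} we use the known effect that rapid oscillations of the boundary act as a weight in the boundary condition, cf.\ \cite{bucurnahon}. We take oscillations so small that convexity is preserved, and show that the effect still dominates all errors. For Theorems \ref{thm:sym} and \ref{thm:gen} we use the conformal transplantation of Szeg\H{o} \cite{szego} and Weinstock \cite{weinstock}, averaged over all rotations of an eigenfunction. For $p<2$ the transplantation strictly decreases the averaged energy, and this gain has to pay for the failure of the nonlinear orthogonality condition.

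\begin{remark}
Our results do not decide \eqref{W} for planar domains without central symmetry when $1<p\leq p_0$, nor for convex domains in dimension $N\geq3$ when $1<p\leq N$, $p\neq2$. We do not compute $p_0$.
\end{remark}

\section{Preliminaries}
The minimum in the denominator of \eqref{eq:sigma} is attained at the unique $c$ for which $u-c$ satisfies the condition
\begin{equation}\label{eq:orth}
\int_{\partial\Omega}|u|^{p-2}u\,dS=0.
\end{equation}
Since the trace operator is compact, the infimum in \eqref{eq:sigma} is positive and attained. Let $u$ be a minimizer satisfying \eqref{eq:orth}. The convexity of $|\cdot|^p$ gives
$$
\int_\Omega|\nabla(u+t\zeta)|^p\,dx\geq\sigma(\Omega;p)\int_{\partial\Omega}\bigl(|u|^p+pt|u|^{p-2}u\zeta\bigr)\,dS
$$
for all $\zeta\in W^{1,p}(\Omega)$ and $t\in\R$, with equality at $t=0$. Hence $u$ is a weak solution of \eqref{S}:
\begin{equation}\label{eq:weak}
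\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\zeta\,dx=\sigma(\Omega;p)\int_{\partial\Omega}|u|^{p-2}u\zeta\,dS,\qquad \zeta\in W^{1,p}(\Omega).
\end{equation}
Conversely, any nontrivial solution of \eqref{eq:weak} is a minimizer satisfying \eqref{eq:orth}. From now on, an \textit{eigenfunction} means such a function.

Eigenfunctions on $B$ are bounded and belong to $C^1(\overline B)$, see \cite{le,lieberman}, so they satisfy the boundary condition pointwise. We also need a uniform version of this regularity. We write $B_2$ for the ball of radius $2$.

\begin{lemma}\label{lem:reg}
Let $p>N$. Let $T_k$ be smooth diffeomorphisms of $\R^N$, equal to the identity outside $B_2$, such that $T_k$ and $T_k^{-1}$ are bounded in $C^2(\overline{B_2})$. Let $u_k$ be an eigenfunction on $\Omega_k=T_k(B)$ with $\int_{\partial\Omega_k}|u_k|^p\,dS=1$. Then, for some $\beta\in(0,1)$, the functions $u_k$ have extensions which are bounded in $C^{1,\beta}(\overline{B_2})$.
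\end{lemma}
\begin{proof}
Testing \eqref{eq:sigma} with $x_1\circ T_k^{-1}$, we see that $\sigma(\Omega_k;p)$ is bounded. Thus $v_k=u_k\circ T_k$ is bounded in $W^{1,p}(B)$, and so in $L^\infty(B)$. It is a weak solution of
$$
\operatorname{div}\mathcal A_k(x,\nabla v_k)=0\ \text{ in } B,\qquad
\mathcal A_k(x,\nabla v_k)\cdot\nu=\sigma(\Omega_k;p)J_k|v_k|^{p-2}v_k\ \text{ on }\partial B.
$$
Here $\mathcal A_k(x,\xi)=|\det DT_k|\,|G_k^T\xi|^{p-2}G_kG_k^T\xi$ with $G_k=(DT_k)^{-1}$, and $J_k$ is the tangential Jacobian of $T_k$. The coefficients are uniformly Lipschitz in $x$, and the constants in the ellipticity and growth conditions of $p$-Laplace type do not depend on $k$. By \cite[Theorem 2]{lieberman}, the $C^{1,\beta}(\overline B)$ norm of a bounded solution of such a conormal problem is estimated in terms of these constants and its $L^\infty$ norm. It remains to apply a fixed extension operator to $v_k$ and to compose with $T_k^{-1}$.
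\end{proof}

\textit{In the rest of this section $N=2$}, and we identify $\R^2$ with $\mathbb C$. We will use two comparison principles for functions $u,v$ which are $p$-harmonic in a bounded open set $G\subset\R^2$. The \textit{weak} one states that if $u,v\in C(\overline G)$, then $u-v$ attains its maximum on $\partial G$. The \textit{strong} one, due to Manfredi \cite{manfredi}, states that if $G$ is connected and $u\leq v$ in $G$, then either $u\equiv v$ or $u<v$ in $G$.

The next lemma follows from the test function argument of \cite{lindqvist}.

\begin{lemma}\label{lem:picone}
Let $u,v$ be eigenfunctions on $B$, and let $A$ be a connected component of $\{x\in\overline B:u(x)>v(x)\}$. If $v>0$ on $A$, then $u/v$ is constant on $A$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ put $u_\varepsilon=u+\varepsilon$ and $v_\varepsilon=v+\varepsilon$. The functions $(u_\varepsilon^p-v_\varepsilon^p)/u_\varepsilon^{p-1}$ and $(u_\varepsilon^p-v_\varepsilon^p)/v_\varepsilon^{p-1}$ on $A$, extended by zero, are Lipschitz on $\overline B$. We use them in \eqref{eq:weak} for $u$ and $v$, respectively, and subtract. This gives
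\begin{multline*}
\int_A\Bigl(u_\varepsilon^p\,\mathcal D(\nabla\log u_\varepsilon,\nabla\log v_\varepsilon)+v_\varepsilon^p\,\mathcal D(\nabla\log v_\varepsilon,\nabla\log u_\varepsilon)\Bigr)dx\\
=\sigma(B;p)\int_{A\cap\partial B}\left(\frac{u^{p-1}}{u_\varepsilon^{p-1}}-\frac{v^{p-1}}{v_\varepsilon^{p-1}}\right)(u_\varepsilon^p-v_\varepsilon^p)\,dS,
\end{multline*}
where $\mathcal D(\xi,\eta)=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta)$ is positive unless $\xi=\eta$. The right-hand side tends to zero as $\varepsilon\to0$ by dominated convergence. Fatou's lemma yields $\nabla\log u=\nabla\log v$ in the connected open set $A\cap B$.
\end{proof}

Let us estimate what is lost when a test function does not satisfy \eqref{eq:orth}.

\begin{lemma}\label{lem:center}
Let $1<p\leq2$, let $\mu$ be a probability measure, and let $w\in L^p(\mu)$. Put $I=\int|w|^p\,d\mu$ and $m=\int|w|^{p-2}w\,d\mu$. Then
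$$
\min_{c\in\R}\int|w-c|^p\,d\mu\geq I-\frac{I^{\frac{2-p}{p}}\,m^2}{p-1}.
$$
\end{lemma}
\begin{proof}
We may assume $I>0$. By \cite{BCL}, the norm of $L^p(\mu)$ satisfies
$$
\tfrac12\bigl(\|x+y\|^2+\|x-y\|^2\bigr)\geq\|x\|^2+(p-1)\|y\|^2.
$$
Therefore $c\mapsto\|w-c\|^2-(p-1)c^2$ is convex, and
$$
\|w-c\|^2\geq I^{\frac2p}-2I^{\frac{2-p}{p}}mc+(p-1)c^2\geq I^{\frac2p}(1-s),\qquad s:=\frac{I^{\frac{2-2p}{p}}m^2}{p-1}.
$$
If $s<1$, we raise this to the power $p/2\leq1$ and get $\|w-c\|^p\geq I(1-s)$. If $s\geq1$, the last inequality is trivial.
\end{proof}

For a function $w$ on the unit circle we write $\langle w\rangle=\frac1{2\pi}\int_0^{2\pi}w\,d\theta$ and $\|w\|_q=\langle|w|^q\rangle^{1/q}$, and we denote its Fourier coefficients by $\hat w_k$. As usual, $p'=p/(p-1)$. With an eigenfunction $\varphi$ on $B$ we associate
\begin{equation}\label{eq:bg}
b(\theta):=\varphi(e^{i\theta}),\qquad g:=|b|^{p-2}b,\qquad
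\gamma:=\frac{\int_B(1-|z|^2)|\nabla\varphi|^p\,dx}{\int_B|\nabla\varphi|^p\,dx}\in(0,1).
\end{equation}
We normalize $\varphi$ by $\|b\|_p=1$. Then $\int_B|\nabla\varphi|^p\,dx=2\pi\sigma(B;p)$ and $\langle g\rangle=0$.

Let $\Omega$ be a simply connected bounded Lipschitz domain with $|\partial\Omega|=2\pi$, and let $f$ be a conformal map of $B$ onto $\Omega$. Since $\partial\Omega$ is a rectifiable Jordan curve, $f$ extends to a homeomorphism of the closures, $f'$ belongs to the Hardy space $H^1$, and the arc length on $\partial\Omega$ is $h(\theta)\,d\theta$ with $h(\theta)=|f'(e^{i\theta})|$, see \cite[Chapter 6]{pommerenke}. In particular, $\langle h\rangle=1$. We put
$$
D:=1-|f'(0)|.
$$

\begin{lemma}\label{lem:conf}
We have $d(\Omega)\leq D<1$, $\|h-1\|_1^2\leq4D$, and $\langle|f'(re^{i\theta})|\rangle\leq1-(1-r^2)D$ for $0\le r<1$.
\end{lemma}
\begin{proof}
The first claim follows from $|\Omega|=\int_B|f'|^2\,dx\geq\pi|f'(0)|^2>0$. Write $f'=F^2$ with $F=\sum_{n\geq0}a_nz^n\in H^2$. Then $\sum|a_n|^2=1$ and $|a_0|^2=1-D$. Hence
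$$
\langle|f'(re^{i\theta})|\rangle=\sum_{n\geq0}|a_n|^2r^{2n}\leq1-D+Dr^2.
$$
Finally, $\langle|F|\rangle\geq|a_0|$ on the unit circle, and the Cauchy--Schwarz inequality gives
$$
\|h-1\|_1^2\leq\bigl\||F|-1\bigr\|_2^2\,\bigl\||F|+1\bigr\|_2^2=4\bigl(1-\langle|F|\rangle^2\bigr)\leq4D.\qedhere
$$
\end{proof}

The following estimate is the common basis of Theorems \ref{thm:sym} and \ref{thm:gen}.

\begin{lemma}\label{lem:trans}
Let $1<p<2$, let $\varphi$, $\Omega$ and $f$ be as above, and put $m(\alpha):=\langle g(\cdot-\alpha)h\rangle$. Then
$$
\sigma(\Omega;p)\left(1-\frac{\|m\|_{p'}^2}{p-1}\right)\leq\sigma(B;p)\bigl(1-(2-p)\gamma D\bigr).
$$
\end{lemma}
\begin{proof}
For $\alpha\in[0,2\pi)$ define $U_\alpha\in C(\overline\Omega)$ by $U_\alpha(f(z))=\varphi(e^{-i\alpha}z)$. A change of variables gives
$$
\int_\Omega|\nabla U_\alpha|^p\,dx=\int_B|\nabla\varphi(z)|^p\,|f'(e^{i\alpha}z)|^{2-p}\,dx<+\infty,
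$$
so $U_\alpha\in W^{1,p}(\Omega)$. Since $0<2-p<1$, Jensen's inequality and Lemma \ref{lem:conf} imply
$$
\langle|f'(re^{i\theta})|^{2-p}\rangle\leq\bigl(1-(1-r^2)D\bigr)^{2-p}\leq1-(2-p)(1-r^2)D.
$$
Consequently,
\begin{equation}\label{eq:num}
\frac1{2\pi}\int_0^{2\pi}\!\!\int_\Omega|\nabla U_\alpha|^p\,dx\,d\alpha\leq2\pi\sigma(B;p)\bigl(1-(2-p)\gamma D\bigr).
\end{equation}

Put $I(\alpha)=\langle|b(\cdot-\alpha)|^ph\rangle$, so that $\langle I\rangle=1$. By \eqref{eq:sigma} and Lemma \ref{lem:center} with $d\mu=h\,d\theta/2\pi$,
\begin{equation}\label{eq:den}
\int_\Omega|\nabla U_\alpha|^p\,dx\geq2\pi\sigma(\Omega;p)\left(I(\alpha)-\frac{I(\alpha)^{\frac{2-p}{p}}m(\alpha)^2}{p-1}\right).
\end{equation}
H\"older's inequality with exponents $\frac p{2-p}$ and $\frac{p'}2$ gives $\langle I^{(2-p)/p}m^2\rangle\leq\|m\|_{p'}^2$. We conclude by averaging \eqref{eq:den} over $\alpha$ and comparing with \eqref{eq:num}.
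\end{proof}

Finally, we show that $g$ is close to a first harmonic when $p$ is close to $2$. Let $g_1(\theta):=\hat g_1e^{i\theta}+\hat g_{-1}e^{-i\theta}$.

\begin{lemma}\label{lem:near2}
There are absolute constants $C,\gamma_0>0$ such that, for $p\in[7/4,2)$ and every normalized eigenfunction $\varphi$ on $B$,
$$
\|g-g_1\|_{p'}\leq C(2-p)^{5/7}\qquad\text{and}\qquad\gamma\geq\gamma_0.
$$
\end{lemma}
\begin{proof}
Write $\varepsilon=2-p$ and $\sigma=\sigma(B;p)$. Below, $C$ denotes various absolute constants. Testing \eqref{eq:sigma} with $x_1$, we get $\sigma\leq\pi/\int_0^{2\pi}|\cos\theta|^p\,d\theta\leq1$. Hence $\|\varphi\|_{W^{1,7/4}(B)}\leq C$, and $\|b\|_7\leq C$ by the trace embedding.

We have $|t^{1-\varepsilon}-t|\leq4\varepsilon(1+t^{5/4})$ for all $t\geq0$. Indeed, the left-hand side is at most $\varepsilon t\log t$ for $t\geq1$, and at most $\varepsilon t^{3/4}|\log t|$ for $t<1$. Therefore, with $R:=|\nabla\varphi|^{p-2}\nabla\varphi-\nabla\varphi$,
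\begin{equation}\label{eq:R}
\|R\|_{L^{7/5}(B)}\leq C\varepsilon,\qquad\|g-b\|_4\leq C\varepsilon.
\end{equation}
If $\zeta$ is a harmonic polynomial, then $\int_B\nabla\varphi\cdot\nabla\zeta\,dx=\int_{\partial B}b\,\partial_r\zeta\,dS$, and \eqref{eq:weak} becomes
\begin{equation}\label{eq:lin}
\int_{\partial B}b\,(\partial_r\zeta-\sigma\zeta)\,dS=\sigma\int_{\partial B}(g-b)\zeta\,dS-\int_BR\cdot\nabla\zeta\,dx.
\end{equation}
Fix $n\geq2$ and take the real harmonic polynomial
$$
\zeta=\sum_{2\leq|k|\leq n}\frac{\hat b_k}{|k|-\sigma}\,r^{|k|}e^{ik\theta}.
$$
The left-hand side of \eqref{eq:lin} equals $2\pi X^2$, where $X^2=\sum_{2\leq|k|\leq n}|\hat b_k|^2$. Since $|k|\leq2(|k|-\sigma)$, the norm of $\zeta$ in $W^{1,2}(\partial B)$ is at most $CX$. The harmonic extension maps $W^{1,2}(\partial B)$ boundedly into $W^{3/2,2}(B)\subset W^{1,4}(B)$, so $\|\nabla\zeta\|_{L^{7/2}(B)}\leq CX$. Now \eqref{eq:R} and \eqref{eq:lin} give $X\leq C\varepsilon$ for every $n$.

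As $\langle g\rangle=0$, it follows that $\|g-g_1\|_2\leq C\varepsilon$. Also $\|g-g_1\|_4\leq C$. Interpolation yields $\|g-g_1\|_{7/3}\leq C\varepsilon^{5/7}$, and the first claim follows because $p'\leq7/3$.

Suppose that $\gamma\to0$ along a sequence of exponents and normalized eigenfunctions. Then $\nabla\varphi\to0$ in $L^1_{\rm loc}(B)$. Along a subsequence, $p$ converges, $\varphi$ converges weakly in $W^{1,7/4}(B)$ to a constant, and $b$ converges to this constant in $L^2(\partial B)$. The constant is zero since $\langle|b|^{p-2}b\rangle=0$. This contradicts $\|b\|_2\geq\|b\|_p=1$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:fail}}
Let $S=\partial B$. For $k\in\mathbb N$ and $\omega\in S$ put
$$
Y_k(\omega)=\sum_{j=1}^N\cos(k\omega_j),\qquad\rho_k=1+\frac a{k^2}Y_k,\qquad
\Omega_k=\{r\omega:\ \omega\in S,\ 0\leq r<\rho_k(\omega)\}.
$$
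We have $\|\rho_k-1\|_{C^2(S)}\leq C(N)a$. Fix $a>0$ so small that all $\partial\Omega_k$ have positive principal curvatures. Then the domains $\Omega_k$ are smooth, strictly convex and centrally symmetric, and $\rho_k\to1$ in $C^1(S)$. We will prove that
\begin{equation}\label{eq:goal}
\liminf_{k\to+\infty}k^2\left(\frac{\bs(\Omega_k;p)}{\bs(B;p)}-1\right)\geq\frac{a^2(p-N)}4,
\end{equation}
which implies the theorem. We pass to a subsequence along which the lower limit is a limit.

Denoting by $\nabla_S$ the tangential gradient, we have
$$
Z_k:=k^{-2}|\nabla_SY_k|^2=\sum_{i,j=1}^N(\delta_{ij}-\omega_i\omega_j)\sin(k\omega_i)\sin(k\omega_j).
$$
For $\xi\neq0$, the image of the surface measure of $S$ under $\omega\mapsto\xi\cdot\omega$ is absolutely continuous. Thus the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:weaklim}
Y_k\rightharpoonup0,\qquad Z_k\rightharpoonup\frac12\sum_{j=1}^N(1-\omega_j^2)=\frac{N-1}2\qquad\text{weakly-$*$ in }L^\infty(S).
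\end{equation}
The area element of $\partial\Omega_k$ is $J_k\,d\omega$, where
\begin{equation}\label{eq:J}
J_k=\rho_k^{N-2}\sqrt{\rho_k^2+|\nabla_S\rho_k|^2}=1+\frac1{k^2}\Bigl((N-1)aY_k+\frac{a^2}2Z_k\Bigr)+O(k^{-4})
\end{equation}
uniformly on $S$. In particular,
\begin{equation}\label{eq:area}
|\partial\Omega_k|=|S|\bigl(1+\delta_k+o(k^{-2})\bigr),\qquad\delta_k:=\frac{a^2(N-1)}{4k^2}.
\end{equation}

Let $u_k$ be an eigenfunction on $\Omega_k$ with $\int_{\partial\Omega_k}|u_k|^p\,dS=1$. Choose $\chi\in C_0^\infty(1/2,3/2)$ with $\chi(1)=1$. For large $k$, Lemma \ref{lem:reg} applies to the maps
$$
T_k(x)=\Bigl(1+\chi(|x|)\bigl(\rho_k(x/|x|)-1\bigr)\Bigr)x.
$$
Thus we may regard $u_k$ as a bounded sequence in $C^{1,\beta}(\overline{B_2})$. Let $c_k$ minimize $c\mapsto\int_S|u_k-c|^p\,d\omega$, and put
$$
w_k=u_k-c_k,\qquad I_k=\int_S|w_k|^p\,d\omega.
$$
The numbers $c_k$ are bounded, so $w_k\to w$ in $C^1(\overline{B_2})$ along a further subsequence. Then also $|w_k|^p\to|w|^p$ in $C^1(\overline{B_2})$. By the choice of $c_k$,
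\begin{equation}\label{eq:ball}
\int_B|\nabla w_k|^p\,dx\geq\sigma(B;p)\,I_k.
\end{equation}

Let us compare the integrals over $\Omega_k$ and $B$. By the uniform convergence of $\nabla w_k$ and \eqref{eq:weaklim},
\begin{equation}\label{eq:bulk}
\begin{aligned}
\int_{\Omega_k}|\nabla w_k|^p\,dx-\int_B|\nabla w_k|^p\,dx&=\int_S\int_1^{\rho_k(\omega)}|\nabla w_k(r\omega)|^pr^{N-1}\,dr\,d\omega\\
&=\frac a{k^2}\int_SY_k|\nabla w|^p\,d\omega+o(k^{-2})=o(k^{-2}).
\end{aligned}
\end{equation}
Similarly, \eqref{eq:weaklim} and \eqref{eq:J} give
\begin{equation}\label{eq:bdry}
\begin{aligned}
\int_{\partial\Omega_k}|w_k|^p\,dS&=I_k+\frac1{k^2}\int_S\Bigl(aY_k\,\partial_r|w|^p+\Bigl((N-1)aY_k+\frac{a^2}2Z_k\Bigr)|w|^p\Bigr)d\omega+o(k^{-2})\\
&=(1+\delta_k)I_k+o(k^{-2}).
\end{aligned}
\end{equation}
Since $u_k$ satisfies \eqref{eq:orth} on $\partial\Omega_k$, we have $\int_{\partial\Omega_k}|w_k|^p\,dS\geq\int_{\partial\Omega_k}|u_k|^p\,dS=1$. In particular, $I_k\geq1+o(1)$. Combining \eqref{eq:ball}, \eqref{eq:bulk} and \eqref{eq:bdry}, we obtain
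$$
\sigma(\Omega_k;p)=\int_{\Omega_k}|\nabla u_k|^p\,dx\geq\frac{\int_{\Omega_k}|\nabla w_k|^p\,dx}{\int_{\partial\Omega_k}|w_k|^p\,dS}\geq\sigma(B;p)(1-\delta_k)+o(k^{-2}).
$$
Together with \eqref{eq:area}, this yields
$$
\frac{\bs(\Omega_k;p)}{\bs(B;p)}\geq1+\Bigl(\frac{p-1}{N-1}-1\Bigr)\delta_k+o(k^{-2})=1+\frac{a^2(p-N)}{4k^2}+o(k^{-2}),
$$
which is \eqref{eq:goal}.

\subsection{Proof of Proposition \ref{prop:odd}}
We use polar coordinates $(r,\theta)$ and write $\sigma=\sigma(B;p)$. Circular symmetrization replaces a function, on each circle $\{|x|=r\}$, by its symmetric decreasing rearrangement about $\theta=0$. It does not increase $\int_B|\nabla u|^p\,dx$ (see, e.g., \cite{kawohl,smetswillem}), and it preserves the distribution of the boundary values of a continuous function. Hence there is an eigenfunction $u$ which is even in $\theta$ and nonincreasing in $\theta\in[0,\pi]$. The function
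$$
v(x):=-u(-x),\qquad\text{that is,}\qquad v(r,\theta)=-u(r,\pi-\theta),
$$
is an eigenfunction with the same properties. The roles of $u$ and $v$ are symmetric, and $u-v$ is even in both $x_1$ and $x_2$. We prove that $u=v$ in four steps.

\smallskip
\textit{Step 1. For $0<r\leq1$, the function $u(r,\cdot)$ is strictly decreasing on $[0,\pi]$.}

Let $0\leq\theta_1<\theta_2\leq\pi$ and $\tau=(\theta_1+\theta_2)/2$, and put $\tilde u(r,\theta)=u(r,2\tau-\theta)$. Then $u\geq\tilde u$ in the open half-disk $\{\tau-\pi<\theta<\tau\}$. If $u\equiv\tilde u$ there, then $u$ is invariant under the rotation by $2\tau\in(0,2\pi)$. This is impossible, since by \eqref{eq:orth} the set $\{u>0\}\cap\partial B$ is a nonempty proper arc. By the strong comparison principle, $u>\tilde u$ in the half-disk. Thus $u(r,\theta_1)>u(r,\theta_2)$ for $0<r<1$.

Suppose that $u(1,\theta_1)=u(1,\theta_2)$. Then $u(1,\cdot)$ is equal to a constant $c$ on $[\theta_1,\theta_2]$, and $|u_r|^{p-2}u_r=\sigma|c|^{p-2}c$ on this arc. For $r>1$ and $\theta_1<\theta<\theta_2$ put $u(r,\theta)=\psi(r)$, where
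$$
\psi(1)=c,\qquad r|\psi'|^{p-2}\psi'=\sigma|c|^{p-2}c.
$$
The extended function is of class $C^1$ and $p$-harmonic in the sector $\{0<r<2,\ \theta_1<\theta<\theta_2\}$. In the half of this sector where $\theta<\tau$, we have $u>\tilde u$ for $r<1$ and $u=\tilde u$ for $r\geq1$. This contradicts the strong comparison principle.

\smallskip
\textit{Step 2. Let $H=\overline B\cap\{x_1\geq0\}$. Every connected component of $\{u>v\}\cap H$ or of $\{u<v\}\cap H$ meets both $\partial B$ and the line $\{x_1=0\}$.}

It suffices to consider a component $A$ of $\{u>v\}\cap H$. If $A\cap\partial B=\emptyset$, then the union of $A$ and its reflection in $\{x_1=0\}$ is an open set on whose boundary $u=v$. This contradicts the weak comparison principle.

Suppose that $A$ does not meet $\{x_1=0\}$. Then $A$ is a component of $\{u>v\}$ in $\overline B$. We claim that $v>0$ on $A$. Otherwise, $v(r,\theta)\leq0$ at some point of $A$, and by evenness we may assume $0\leq\theta<\pi/2$. For all $\theta'\in[\theta,\pi/2]$, Step 1 gives
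$$
u(r,\theta')>u(r,\pi-\theta)=-v(r,\theta)\geq0\geq v(r,\theta').
$$
Hence $A$ contains the point with polar coordinates $(r,\pi/2)$, a contradiction.

By Lemma \ref{lem:picone}, $u=\kappa v$ on $A$ with a constant $\kappa>1$. On the boundary of $A$ relative to $\overline B$ we also have $u=v$, so both functions vanish there. Therefore $A$ is a component of each of the sets $\{u>0\}$ and $\{v>0\}$ in $\overline B$. These two sets are connected. Indeed, each of their components meets $\partial B$ by the weak comparison principle, and each of the sets intersects $\partial B$ in an arc. Consequently $u^+=\kappa v^+$, where $u^\pm=\max\{\pm u,0\}$. However, \eqref{eq:orth} gives
$$
\int_{\partial B}(u^+)^{p-1}\,dS=\int_{\partial B}(u^-)^{p-1}\,dS=\int_{\partial B}(v^+)^{p-1}\,dS>0,
$$
which contradicts $\kappa>1$.

\smallskip
\textit{Step 3. The function $u-v$ does not change sign on the diameter $\{x_2=0\}$.}

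Otherwise, it has opposite signs at two points $P=(s_1,0)$ and $P'=(s_2,0)$ with $0\leq s_1<s_2\leq1$. By Step 2, there is a path in $H$ from $P$ to $\partial B$, and a path in $H$ from $P'$ to $\{x_1=0\}$, on each of which $u-v$ does not vanish. Since $u-v$ is even in $x_2$, we may take both paths in the closed quarter-disk $H\cap\{x_2\geq0\}$. Their four endpoints are distinct and alternate along the boundary of the quarter-disk. Hence the paths intersect, which is impossible because $u-v$ has opposite signs on them.

\smallskip
\textit{Step 4. Conclusion.}

Interchanging $u$ and $v$ if necessary, we may assume that $u\leq v$ on $\{x_2=0\}$. We now apply the sliding method (cf.\ \cite{BN}) in the angular variable. For $t\in[0,\pi]$ put
$$
v_t(r,\theta)=v(r,\theta-t),\qquad M(t)=\max_{t\leq\theta\leq\pi}(u-v_t)(1,\theta).
$$
The function $M$ is continuous. For $t>0$ and $r>0$, Step 1 gives
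\begin{equation}\label{eq:sides}
u(r,t)<u(r,0)\leq v(r,0)=v_t(r,t),\qquad u(r,\pi)\leq v(r,\pi)<v_t(r,\pi).
\end{equation}
In particular, $M(\pi)<0$.

Suppose that $M(0)>0$, and let $t_0\in(0,\pi)$ be the largest zero of $M$. By \eqref{eq:sides} and the two comparison principles, $u<v_{t_0}$ in the open sector $\{0<r<1,\ t_0<\theta<\pi\}$. Put
$$
K_t=\{1/2\leq r\leq1,\ t\leq\theta\leq\pi\},\qquad\Gamma_t=\partial K_t\setminus\{r=1,\ t<\theta<\pi\}.
$$
Then $\max_{\Gamma_{t_0}}(u-v_{t_0})<0=M(t_0)$. By continuity, for $t$ slightly larger than $t_0$,
$$
\max_{\Gamma_t}(u-v_t)<M(t)<0.
$$
By the weak comparison principle, the maximum of $u-v_t$ over $K_t$ equals $M(t)$ and is attained at a point $x_0$ of the arc $\{r=1,\ t<\theta<\pi\}$. At this point $\partial_\theta u=\partial_\theta v_t$ and $\partial_ru\geq\partial_rv_t$. The function $s\mapsto(s^2+\eta^2)^{(p-2)/2}s$ is increasing for every $\eta\in\R$. Hence the boundary condition in \eqref{S} yields
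$$
\sigma|u|^{p-2}u=|\nabla u|^{p-2}\partial_ru\geq|\nabla v_t|^{p-2}\partial_rv_t=\sigma|v_t|^{p-2}v_t\qquad\text{at }x_0.
$$
This contradicts $u(x_0)-v_t(x_0)=M(t)<0$.

Thus $M(0)\leq0$, that is, $u\leq v$ on $\partial B$. Both functions satisfy \eqref{eq:orth}, so $u=v$ on $\partial B$. By the weak comparison principle, $u=v$ in $B$.

\subsection{Proof of Theorem \ref{thm:sym} and Corollary \ref{cor:iff}}
After a translation and a scaling, we may assume that $\Omega=-\Omega$ and $|\partial\Omega|=2\pi$. The map $x\mapsto-x$ is a conformal involution of $\Omega$. Every conformal involution of the disk has a fixed point, so $0\in\Omega$. Let $f$ be a conformal map of $B$ onto $\Omega$ with $f(0)=0$. The uniqueness part of the Riemann mapping theorem gives $f(-z)=-f(z)$, and hence $h(\theta+\pi)=h(\theta)$.

Let $\varphi$ be the odd eigenfunction from Proposition \ref{prop:odd}, normalized by $\|b\|_p=1$. Then $g(\theta+\pi)=-g(\theta)$, so the function $m$ in Lemma \ref{lem:trans} vanishes identically. Lemmas \ref{lem:trans} and \ref{lem:conf} give
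$$
\sigma(\Omega;p)\leq\sigma(B;p)\bigl(1-(2-p)\gamma\,d(\Omega)\bigr).
$$
This is \eqref{eq:stab} with $c_p=(2-p)\gamma$.

Corollary \ref{cor:iff} follows from Theorem \ref{thm:sym} for $p<2$, from \cite{weinstock} for $p=2$, and from Theorem \ref{thm:fail} for $p>2$.

\subsection{Proof of Theorem \ref{thm:gen}}
Since $10/7>1$, Lemma \ref{lem:near2} provides $p_0\in[7/4,2)$ such that
\begin{equation}\label{eq:crit}
\frac{4\|g-g_1\|_{p'}^2}{p-1}\leq\frac{(2-p)\gamma}2
\end{equation}
for every $p\in(p_0,2)$ and every normalized eigenfunction on $B$. This condition involves only the disk. Fix such an exponent and such an eigenfunction.

Let $\Omega$ be simply connected with $|\partial\Omega|=2\pi$. By the center of mass normalization of \cite{szego,weinstock}, the conformal map $f$ can be composed with an automorphism of $B$ so that $\langle e^{i\theta}h\rangle=0$. Since also $\langle g\rangle=\langle g_1\rangle=0$, we have
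$$
m(\alpha)=\bigl\langle(g-g_1)(\cdot-\alpha)\,(h-1)\bigr\rangle.
$$
Young's convolution inequality and Lemma \ref{lem:conf} imply
$$
\|m\|_{p'}^2\leq\|g-g_1\|_{p'}^2\,\|h-1\|_1^2\leq4D\,\|g-g_1\|_{p'}^2.
$$
Put $s=(2-p)\gamma D\in[0,1)$. By \eqref{eq:crit} we have $\|m\|_{p'}^2/(p-1)\leq s/2$, and Lemma \ref{lem:trans} gives
$$
\frac{\sigma(\Omega;p)}{\sigma(B;p)}\leq\frac{1-s}{1-s/2}\leq1-\frac s2\leq1-\frac{(2-p)\gamma}2\,d(\Omega).
$$
This proves \eqref{eq:stab} with $c_p=(2-p)\gamma/2$.

\begin{thebibliography}{99}

\bibitem{ADS} T.~V.~Anoop, P.~Dr\'abek, S.~Sasi, On the structure of the second eigenfunctions of the $p$-Laplacian on a ball, Proc. Amer. Math. Soc. 144 (2016), 2503--2512.

\bibitem{ascionepaoli} G.~Ascione, G.~Paoli, The orthotropic $p$-Laplace eigenvalue problem of Steklov type as $p\to+\infty$, arXiv:2009.04295.

\bibitem{BCL} K.~Ball, E.~A.~Carlen, E.~H.~Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, Invent. Math. 115 (1994), 463--482.

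\bibitem{BN} H.~Berestycki, L.~Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{brascofranzina} L.~Brasco, G.~Franzina, An anisotropic eigenvalue problem of Stekloff type and weighted Wulff inequalities, NoDEA Nonlinear Differential Equations Appl. 20 (2013), 1795--1830.

\bibitem{BFNT} D.~Bucur, V.~Ferone, C.~Nitsch, C.~Trombetti, Weinstock inequality in higher dimensions, J. Differential Geom. 118 (2021), 1--21.

\bibitem{bucurnahon} D.~Bucur, M.~Nahon, Stability and instability issues of the Weinstock inequality, Trans. Amer. Math. Soc. 374 (2021), 2201--2223.

\bibitem{CFNT} A.~Cianchi, V.~Ferone, C.~Nitsch, C.~Trombetti, Balls minimize trace constants in $BV$, J. Reine Angew. Math. 725 (2017), 41--61.

\bibitem{FPS} J.~Fern\'andez Bonder, J.~P.~Pinasco, A.~Salort, On the spectrum of the Dirichlet $p$-Laplacian, arXiv:2612.42823.

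\bibitem{GMPR} J.~Garc\'ia-Azorero, J.~J.~Manfredi, I.~Peral, J.~D.~Rossi, Steklov eigenvalues for the $\infty$-Laplacian, Rend. Lincei Mat. Appl. 17 (2006), 199--210.

\bibitem{kawohl} B.~Kawohl, Rearrangements and Convexity of Level Sets in PDE, Lecture Notes in Math. 1150, Springer, 1985.

\bibitem{le} A.~L\^e, Eigenvalue problems for the $p$-Laplacian, Nonlinear Anal. 64 (2006), 1057--1099.

\bibitem{lieberman} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{lindqvist} P.~Lindqvist, On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$, Proc. Amer. Math. Soc. 109 (1990), 157--164.

\bibitem{manfredi} J.~J.~Manfredi, $p$-harmonic functions in the plane, Proc. Amer. Math. Soc. 103 (1988), 473--479.

\bibitem{pommerenke} Ch.~Pommerenke, Boundary Behaviour of Conformal Maps, Springer, 1992.

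\bibitem{provenzano} L.~Provenzano, Upper bounds for the Steklov eigenvalues of the $p$-Laplacian, Mathematika 68 (2022), 148--162.

\bibitem{roth} J.~Roth, Extrinsic upper bounds for the first eigenvalue of the $p$-Steklov problem on submanifolds, Commun. Math. 30 (2022), 49--61.

\bibitem{smetswillem} D.~Smets, M.~Willem, Partial symmetry and asymptotic behavior for some elliptic variational problems, Calc. Var. Partial Differential Equations 18 (2003), 57--75.

\bibitem{szego} G.~Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{verma} S.~Verma, Upper bounds for the first nonzero eigenvalue related to the $p$-Laplacian, Proc. Indian Acad. Sci. Math. Sci. 130 (2020).

\bibitem{wangwang} L.~Wang, T.~Wang, Upper bound for the first $p$-Steklov eigenvalue in $\R^n$, arXiv:2607.20865.

\bibitem{weinstock} R.~Weinstock, Inequalities for a classical eigenvalue problem, J. Rational Mech. Anal. 3 (1954), 745--753.

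\end{thebibliography}

\end{document}
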